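# Relative Hofer estimates without a linear term, and their optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanevsky and Ziltener proved that a Hamiltonian diffeomorphism $\varphi$ of $B(a)\times M'$ has Hofer norm at most $2a+\|\varphi\|/N$ in $B(Na)\times M'$. We prove a family of estimates whose first member is theirs. When $M'$ has a factor $\mathbb R^2$ and $N\ge2$, the linear term disappears and the norm is at most $4a$. For the $L^\infty$ version of Hofer's norm we compute exactly the relative diameter of one symplectic cylinder in another. We also show that a disc of area $a$ has relative Hofer diameter exactly $2a$ in the plane, twice its spectral diameter.

## 1. Introduction

Manifolds have no boundary and Hamiltonians have compact support. We write $\operatorname{Ham}(M)$ for the group of their time-one maps. For $U\subset M$ open, we regard $\operatorname{Ham}(U)$ as a subgroup of $\operatorname{Ham}(M)$. Hofer's norm and its $L^\infty$ version are

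$$\|\varphi\|_M=\inf_{\varphi_H^1=\varphi}\int_0^1(\max H_t-\min H_t)\,dt,\qquad |\varphi|_M=\inf_{\varphi_H^1=\varphi}\ \max_{[0,1]\times M}|H|.$$

They satisfy $|\cdot|\le\|\cdot\|\le2|\cdot|$, by Lemma 1 below. Put

$$B^{2n}(a)=\{z\in\mathbb C^n:\pi|z|^2<a\},\qquad B(a)=B^2(a),\qquad P(a_1,\dots,a_n)=\prod_jB(a_j),$$

and $Z(a)=B(a)\times\mathbb R^{2n-2}$, with $Z(\infty)=\mathbb R^{2n}$. Following [KZ], define

$$\operatorname{Diam}(U,M)=\sup_{\varphi\in\operatorname{Ham}(U)}\|\varphi\|_M,\qquad \operatorname{Lip}^\infty(M,U)=\lim_{C\to\infty}\ \sup_{\|\varphi\|_U>C}\frac{\|\varphi\|_M}{\|\varphi\|_U}.$$

### Known results

Suppose that

$$U\subset B(a)\times M'\subset B(Na)\times M'\subset M. \tag{H}$$

The main theorem of Khanevsky and Ziltener [KZ, Theorem 1] states that

$$\|\varphi\|_M\le 2a+\frac{\|\varphi\|_U}{N}\qquad\text{for all }\varphi\in\operatorname{Ham}(U). \tag{1}$$

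It improves Sikorav's estimate [Si] and the bound obtained from the packing argument in [PS]. To my knowledge it is the best estimate known under (H). Three further results are relevant.

* The slope $1/N$ is optimal when $M'$ is exact and has finite volume [KZ, Proposition 3]. For cylinders, (1) gives $\operatorname{Lip}^\infty(Z(c),Z(a))\le1/\lfloor c/a\rfloor$, and it gives finite relative diameter when $c=\infty$.
* Alizadeh, Atallah and Cant [AAC] showed that $Z(a)$ has spectral diameter $2a$ for $n\ge2$. Hence $\operatorname{Diam}(Z(a),\mathbb R^{2n})=2a$. They also showed that the spectral diameter of $B(a)$ is only $a$. This leaves the gap $a\le\operatorname{Diam}(B(a),\mathbb R^2)\le2a$.
* Burago, Ivanov and Polterovich [BIP, Theorem 2.2] bounded the norm of a product of $N-1$ commutators by $14e_N$, where $e_N$ is defined below. For a single commutator, the bound $4e_2$ goes back to Eliashberg and Polterovich [EP].

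### New results

Call $\psi\in\operatorname{Ham}(M)$ an *$N$-shift* for a set $K$ if $K,\psi(K),\dots,\psi^{N-1}(K)$ are pairwise disjoint. Put

$$e_N(U,M)=\sup_{K\subset U\text{ compact}}\ \inf\{\|\psi\|_M:\psi\text{ is an $N$-shift for }K\},$$

with $\inf\emptyset=\infty$. Thus $e_2$ is the displacement energy. Hypothesis (H) implies $e_N(U,M)\le a$ (Lemma 2). Let $\mathcal C_m$ be the set of products of $m$ commutators in $\operatorname{Ham}(U)$, with $\mathcal C_0=\{\mathrm{id}\}$.

**Theorem A.** *Let $U\subset M$ be open, and let $N\ge2$ and $g\ge0$ be integers. Every $\varphi\in\operatorname{Ham}(U)$ satisfies*

$$\|\varphi\|_M\le 2(g+1)\,e_N(U,M)+\frac1N\inf_{\kappa\in\mathcal C_{g(N-1)}}\|\varphi\kappa^{-1}\|_U,$$

$$|\varphi|_M\le (g+1)\,e_N(U,M)+\frac1N\inf_{\kappa\in\mathcal C_{g(N-1)}}|\varphi\kappa^{-1}|_U.$$

The case $g=0$ gives (1). The case $g=1$ lowers the constant $14$ of [BIP] to $4$. It also lets us use room inside $U$, however much energy is needed to reach that room within $U$.

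**Theorem B.** *Let $V\subset U\subset M$ be open and let $N\ge2$. Suppose every compact subset of $V$ has a $k$-shift in $\operatorname{Ham}(U)$, of any norm. Then every $\varphi\in\operatorname{Ham}(V)$ satisfies*

$$\|\varphi\|_M\le4e_N(U,M)+\frac{\|\varphi\|_V}{Nk},\qquad |\varphi|_M\le2e_N(U,M)+\frac{|\varphi|_V}{Nk}. \tag{2}$$

*In particular, the following hold.*

1. *If* (H) *holds with $N\ge2$ and $M'=M''\times\mathbb R^2$, then*
$$\|\varphi\|_M\le4a\quad\text{and}\quad|\varphi|_M\le2a\qquad\text{for all }\varphi\in\operatorname{Ham}(U).$$
2. *For every open subset $A$ of a symplectic manifold $X$,*
$$\operatorname{Diam}(A\times\mathbb R^2,X\times\mathbb R^2)\le4e_2(A,X).$$
3. *If $V=P(a_1,\dots,a_n)$ and $M=P(N_1a_1,\dots,N_na_n)$, with positive integers $N_j$ and $N_1\ge2$, then*
$$\|\varphi\|_M\le4a_1+\frac{\|\varphi\|_V}{N_1\cdots N_n}.$$

The slope in part 3 is the volume ratio, so it is optimal by [KZ, Proposition 3]. The same proposition shows that part 1 needs some hypothesis on $M'$.

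The next theorem shows that the threshold $N=2$ and the $L^\infty$ constant $2a$ in part 1 are both sharp.

**Theorem C.** *Let $n\ge2$ and $0<a<c\le\infty$. Then*

$$\sup_{\varphi\in\operatorname{Ham}(Z(a))}|\varphi|_{Z(c)}=\begin{cases}\infty,&c<2a,\\ 2a,&2a\le c<\infty,\\ a,&c=\infty.\end{cases}$$

*Moreover, $\operatorname{Lip}^\infty(Z(c),Z(a))$ equals $1$ for $c<2a$ and $0$ for $c\ge2a$.*

Finally, we close the gap in dimension two.

**Theorem D.**

1. *$\operatorname{Diam}(B(a),\mathbb R^2)=2a$. The supremum is approached by time-one maps of autonomous radial Hamiltonians.*
2. *For every integer $N\ge2$,*
$$\sup_{\varphi\in\operatorname{Ham}(B(a))}\Big(|\varphi|_{B(Na)}-\frac{|\varphi|_{B(a)}}N\Big)=a.$$

So even when $M'$ is a point, the constant $2a$ in (1) cannot be replaced by a smaller one independent of $N$. In the $L^\infty$ form of Theorem A, the additive constants for $g=0$ and $g=1$ are optimal for every $N\ge2$.

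One value remains undetermined. For the oscillation norm and $2a\le c<\infty$, we prove only $2a\le\operatorname{Diam}(Z(a),Z(c))\le4a$.

**Methods and credit.** Lemmas 1–3 are versions of tools from [Si, BIP, BK, KZ]. The additional step in the upper bounds is Lemma 4, which absorbs $N-1$ commutators into one conjugation. The lower bounds use Proposition 5, which turns a one-sided bound on a Hamiltonian into a symplectic embedding. It combines the gluing of graphs of Lalonde and McDuff [LM] with Alexander's rescaling trick. Hind [Hi] earlier related displacement in cylinders to stabilized embedding problems.

## 2. Preliminaries

Our conventions are $\omega(X_H,\cdot)=dH$ and $[f,h]=fhf^{-1}h^{-1}$. On $\mathbb C$ we use $r=\pi|z|^2$ and the angle $\vartheta\in\mathbb R/\mathbb Z$, so that $\omega=dr\wedge d\vartheta$.

For $p,q>0$, call $\varphi$ *$(p,q)$-bounded in $M$* if it is generated by a Hamiltonian on $M$ with $-q<H<p$. The paths $\varphi_H^t\varphi_F^t$, $(\varphi_H^t)^{-1}$ and $\chi\varphi_H^t\chi^{-1}$ are generated by

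$$H_t+F_t\circ(\varphi_H^t)^{-1},\qquad -H_t\circ\varphi_H^t,\qquad H_t\circ\chi^{-1}. \tag{3}$$

So bounds add under composition, are exchanged under inversion, and are preserved under conjugation. Clearly $|\varphi|_M$ is the infimum of $\max(p,q)$ over all bounds $(p,q)$ for $\varphi$. The corresponding fact for $\|\cdot\|$ is the pinching lemma of [KZ].

**Lemma 1.** *$\|\varphi\|_M=\inf\{p+q:\varphi\text{ is $(p,q)$-bounded in }M\}$.*

*Proof.* The inequality $\le$ is clear. Conversely, let $H$ generate $\varphi$, with $\int_0^1(\max H_t-\min H_t)\,dt<T$. If $M$ is compact, subtract $H_t(x_0)$ for a fixed point $x_0\in M$. In all cases we then have $\min H_t\le0\le\max H_t$.

Choose smooth functions $P(t)>\max H_t$ and $Q(t)>-\min H_t$ whose integrals $p$ and $q$ satisfy $p+q<T$. Reparametrize time, multiplying $H$, $P$ and $Q$ by the derivative of the reparametrization, so that $P+Q\equiv p+q$. The function $f=p-P=Q-q$ has integral zero and takes values in $(-q,p)$.

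Let $\rho:M\to[0,1]$ have compact support and equal $1$ near the supports of all $H_t$. The flow of $f(t)\rho$ commutes with that of $H$, and its time-one map is the identity. So $H+f\rho$ generates $\varphi$. Where $\rho=1$, this function lies strictly between $-Q+f=-q$ and $P+f=p$. Elsewhere it equals $f\rho\in(-q,p)$. ∎

**Lemma 2.** *Let $0<a'<a$ and $N\ge1$. There is an autonomous Hamiltonian $R:B(Na)\to[0,a]$ whose time-one map cyclically permutes $N$ disjoint closed discs, one of which is $\overline{B(a')}$. Consequently,* (H) *implies $e_N(U,M)\le a$.*

*Proof.* Choose $b\in(a',a)$ and a Hamiltonian $B(Na)\to[0,a]$ equal to $a-r/N$ on $B(Nb)$. Its time-one map rotates $B(Nb)$ by $1/N$ of a turn. The sector $\{0<r<Nb,\ 0<\vartheta<1/N\}$ has area $b$, so it contains a smooth closed disc $D$ of area $a'$. By Moser's theorem, some element of $\operatorname{Ham}(B(Na))$ maps $D$ to $\overline{B(a')}$. Conjugating by it gives $R$.

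Under (H), a compact set $K\subset U$ lies in $\overline{B(a')}\times K'$ for some $a'<a$ and some compact $K'\subset M'$. Multiply $R$ by a cutoff $M'\to[0,1]$ equal to $1$ near $K'$. The product generates an $N$-shift for $K$ of norm at most $a$. ∎

## 3. The upper bounds

For a tuple $x=(x_0,\dots,x_m)$ of elements of a group, write $\Pi(x)=x_0x_1\cdots x_m$.

Let $K\subset M$ be compact and let $\psi$ be an $N$-shift for $K$. Let $\mathcal G_K$ be the group of time-one maps of Hamiltonians supported in $[0,1]\times K$. Maps with disjoint supports commute, so

$$\iota:\mathcal G_K^N\to\operatorname{Ham}(M),\qquad \iota(x)=\prod_{i=0}^{N-1}\psi^ix_i\psi^{-i},$$

is a homomorphism.

**Lemma 3.**

(i) *If $\Pi(x)=\Pi(y)$, then for some $\chi\in\operatorname{Ham}(M)$,*
$$\iota(x)=[\psi,\chi^{-1}]\cdot\chi^{-1}\iota(y)\chi.$$

(ii) *Suppose $\theta$ is generated by a Hamiltonian $H$ supported in $[0,1]\times K$, with $-q<H<p$. Then $\theta=\Pi(y)$ for some $y\in\mathcal G_K^N$ such that $\iota(y)$ is $(p/N,q/N)$-bounded in $M$.*

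*Proof.* (i) Put $u_{-1}=\mathrm{id}$ and $u_i=(y_0\cdots y_i)^{-1}(x_0\cdots x_i)$. Then $x_i=u_{i-1}^{-1}y_iu_i$ and $u_{N-1}=\mathrm{id}$. Let $\chi=\iota(u_0,\dots,u_{N-1})$. Since the last entry is trivial,

$$\psi\chi\psi^{-1}=\iota(u_{-1},\dots,u_{N-2}).$$

Hence $\iota(x)=\psi\chi^{-1}\psi^{-1}\,\iota(y)\,\chi$, which is the claim.

(ii) Put $y_i=\varphi_H^{(N-i)/N}\big(\varphi_H^{(N-i-1)/N}\big)^{-1}$. The product $\Pi(y)$ telescopes to $\theta$. The map $\iota(y)$ is generated by

$$\frac1N\sum_{i=0}^{N-1}H_{(N-i-1+t)/N}\circ\psi^{-i},$$

and the summands have disjoint supports. ∎

**Lemma 4.** *Let $\Gamma$ be a group, let $\theta\in\Gamma$, and let $\kappa$ be a product of $m$ commutators in $\Gamma$. There are tuples $x,x'$, conjugate in $\Gamma^{m+1}$, with $\Pi(x)=\theta\kappa$ and $\Pi(x')=\theta$.*

*Proof.* We use induction on $m$. For $m=0$ take $x=x'=(\theta)$. For $m\ge1$ write $\kappa=\kappa_0[f,h]$, where $\kappa_0$ is a product of $m-1$ commutators. Apply the induction hypothesis to $\theta f$ and $f^{-1}\kappa_0f$. This gives conjugate tuples in $\Gamma^m$ with products $\theta\kappa_0f$ and $\theta f$. Append $hf^{-1}h^{-1}$ to the first tuple and $f^{-1}$ to the second. ∎

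### Proof of Theorem A

We may assume $e_N(U,M)<\infty$. Fix $e>e_N(U,M)$. Suppose that $\varphi=\theta\kappa_1\cdots\kappa_g$, where each $\kappa_j\in\mathcal C_{N-1}$ and $\theta$ is $(p,q)$-bounded in $U$. By Lemma 1, both inequalities follow once we show that

$$\varphi\text{ is }\Big(\frac pN+(g+1)e,\ \frac qN+(g+1)e\Big)\text{-bounded in }M. \tag{4}$$

Choose a compact set $K\subset U$ that supports the given Hamiltonian for $\theta$, and also Hamiltonians for all entries of the commutators. Choose an $N$-shift $\psi$ for $K$ with $\|\psi\|_M<e$.

By Lemma 1, $\psi$ is $(p',q')$-bounded with $p'+q'<e$. Therefore every commutator $[\psi,\chi^{-1}]=\psi\cdot(\chi^{-1}\psi^{-1}\chi)$ is $(e,e)$-bounded. Lemma 3(i) now gives the following rule.

> $(*)$ If $\Pi(x)=\Pi(y)$ and $\iota(y)$ is $(P,Q)$-bounded, then $\iota(x)$ is $(P+e,Q+e)$-bounded.

We construct tuples $y^0,\dots,y^g\in\mathcal G_K^N$ such that $\Pi(y^j)=\theta\kappa_1\cdots\kappa_j$ and $\iota(y^j)$ is $(p/N+je,\ q/N+je)$-bounded. Lemma 3(ii) provides $y^0$.

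Given $y^j$, Lemma 4 provides conjugate tuples $x,x'\in\mathcal G_K^N$ with

$$\Pi(x)=\Pi(y^j)\,\kappa_{j+1},\qquad \Pi(x')=\Pi(y^j).$$

By $(*)$, $\iota(x')$ is $(p/N+(j+1)e,\ q/N+(j+1)e)$-bounded. Since $\iota$ is a homomorphism, $\iota(x)$ is conjugate to $\iota(x')$ and has the same bounds. Put $y^{j+1}=x$.

Finally, $\varphi=\iota(\varphi,\mathrm{id},\dots,\mathrm{id})$ and $\Pi(y^g)=\varphi$. One more application of $(*)$ gives (4). ∎

### Proof of Theorem B

Let $\varphi$ be $(p,q)$-bounded in $V$, by a Hamiltonian supported in a compact set $K\subset V$. Apply Lemma 3 inside the manifold $U$, using a $k$-shift for $K$ and the tuple $x=(\varphi,\mathrm{id},\dots,\mathrm{id})$. It gives

$$\varphi=\kappa\theta=\theta\cdot(\theta^{-1}\kappa\theta),$$

where $\kappa$ is a single commutator in $\operatorname{Ham}(U)$ and $\theta$ is $(p/k,q/k)$-bounded in $U$. Since $N\ge2$, we have $\theta^{-1}\kappa\theta\in\mathcal C_{N-1}$. Theorem A with $g=1$ and Lemma 1 give (2).

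*Parts 1 and 2.* Take $V=U=A\times\mathbb R^2$ and $M=X\times\mathbb R^2$. A compact subset of $U$ lies in a product $K_1\times K_2$ of compact sets.

For every $k$, a suitably cut-off linear function $T$ on $\mathbb R^2$ generates a $k$-shift for $K_2$. Choose $\rho\in C_c^\infty(A)$ equal to $1$ near $K_1$. Then $\rho T$ generates a $k$-shift for $K_1\times K_2$ in $\operatorname{Ham}(U)$.

Also $e_2(U,M)\le e_2(A,X)$. Indeed, take a Hamiltonian on $X$ with values in $(-q,p)$ that displaces $K_1$. Multiply it by a cutoff $\mathbb R^2\to[0,1]$ equal to $1$ near $K_2$, and use Lemma 1.

Letting $k\to\infty$ in (2), with $N=2$, we obtain

$$\|\varphi\|_M\le4e_2(A,X),\qquad |\varphi|_M\le2e_2(A,X).$$

This proves part 2. For part 1, take $A=B(a)\times M''$ and $X=B(2a)\times M''$, and use Lemma 2.

*Part 3.* Let $U=P(a_1,N_2a_2,\dots,N_na_n)$. Lemma 2 gives $e_{N_1}(U,M)\le a_1$. It remains to find a $k$-shift in $\operatorname{Ham}(U)$, with $k=N_2\cdots N_n$, for each set $K=\prod_j\overline{B(a_j')}$ with $a_j'<a_j$.

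For $j\ge2$, Lemma 2 gives a Hamiltonian $R_j$ on $B(N_ja_j)$ and cyclically permuted discs $D_{j,i}$, indexed by $i\in\mathbb Z/N_j$, with $D_{j,0}=\overline{B(a_j')}$. Choose compactly supported cutoffs on $B(N_ja_j)$ as follows:

* $\gamma_j$ equals $1$ near all the discs;
* $\beta_j$ equals $1$ near $D_{j,0}$ and $0$ near the other discs.

Choose also $\beta_1\in C_c^\infty(B(a_1))$ equal to $1$ near $\overline{B(a_1')}$. Let $\tau_j$ be the time-one map of

$$\beta_1(z_1)\cdots\beta_{j-1}(z_{j-1})\,R_j(z_j)\,\gamma_{j+1}(z_{j+1})\cdots\gamma_n(z_n).$$

Consider the $k$ disjoint boxes $\overline{B(a_1')}\times D_{2,i_2}\times\dots\times D_{n,i_n}$. The map $\tau_j$ raises $i_j$ by one if $i_2=\dots=i_{j-1}=0$, and fixes the box otherwise. So $\tau_n\circ\dots\circ\tau_2$ acts on the indices by adding one with carry. It permutes the boxes in a single cycle, and is therefore a $k$-shift for $K$. ∎

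## 4. From one-sided bounds to embeddings

The next proposition assumes no lower bound on $F$.

**Proposition 5.** *Let $M\subset\mathbb R^{2n}$ be open and star-shaped about $0$. Let $G:M\to(0,\infty)$ be continuous, with $G(sx)\ge G(x)$ for $0\le s\le1$. Let $H\ge0$ be an autonomous Hamiltonian on $M$ with $H\ge S>0$ on an open set $V$.*

*Suppose that $\varphi_H^1=\varphi_F^1$ for a Hamiltonian $F$ on $M$ with $F_t<G$ for all $t$. Then for every $\varepsilon>0$ there is a symplectic embedding*

$$V\times B(S)\hookrightarrow\{(x,w)\in M\times\mathbb C:\ \pi|w|^2<G(x)+\varepsilon\}.$$

*Proof.* Extend all Hamiltonians by zero to $\mathbb R^{2n}$. Give $E=\mathbb R^{2n}\times[0,1]\times\mathbb R$ the coordinates $(x,t,h)$ and the form $\Omega=\omega+dh\wedge dt$. Put

$$W=\{(x,t,h):x\in M,\ h<G(x)\}.$$

*Step 1: embedding above the graph of a loop.* The path $\lambda^t=\varphi_F^t\circ(\varphi_H^t)^{-1}$ satisfies $\lambda^0=\lambda^1=\mathrm{id}$. It is generated by

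$$L_t=F_t-H\circ(\varphi_F^t)^{-1}\le F_t<G.$$

Put $\ell(x,t)=L_t(\lambda^tx)$. Since $H$ is invariant under its own flow, $\ell(x,t)=F_t(\lambda^tx)-H(x)$. The map $(x,t)\mapsto\lambda^tx$ pulls $\omega$ back to $\omega+dt\wedge d\ell$. Hence

$$\Lambda(x,t,h)=(\lambda^tx,\ t,\ h+\ell(x,t))$$

preserves $\Omega$. For $x\in V$ and $0<h<S$ we have

$$L_t(\lambda^tx)<h+\ell(x,t)<F_t(\lambda^tx).$$

So $\Lambda$ embeds $V\times(0,1)\times(0,S)$ into the part of $W$ above the graph of $L$.

*Step 2: rescaling the loop.* For $0<s\le1$, the function $L_t^s(x)=s^2L_t(x/s)$ generates the loop $x\mapsto s\lambda^t(x/s)$. Let $\Lambda_s$ be the corresponding symplectomorphism of $E$, defined as in Step 1. It maps $\{h=0\}$ onto the graph of $L^s$.

We have $L_t^s<G$ on $M$. Indeed, if $x/s\in M$, then $L_t^s(x)<s^2G(x/s)\le G(x)$. Otherwise $L_t^s(x)=0$.

All the functions $L_t^s$ are supported in one compact star-shaped set $C\subset M$. Fix $s_0>0$ so small that $L^{s_0}>-\varepsilon$.

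Since $E$ is contractible, the isotopy $s\mapsto\Lambda_s$ is generated by functions $J_s$ on $E$. It is stationary on the connected set $\{x\notin C\}$, so we may normalize $J_s=0$ there. It preserves $t$, so $J_s$ does not depend on $h$. At $t=0$ and $t=1$ it also preserves $x$, so $d_xJ_s=0$ there. Consequently $J_s$ vanishes on $\{t=0\}\cup\{t=1\}$.

*Step 3: cutting off.* The set

$$\{(x,L_t^s(x)):x\in C,\ t\in[0,1],\ s\in[s_0,1]\}$$

is a compact subset of the open set $\{(x,h)\in M\times\mathbb R:h<G(x)\}$. Choose a smooth function $\beta(x,h)$, compactly supported in the latter set and equal to $1$ near the former.

The functions $\beta J_s$ have compact support in $W$. They vanish at $t=0$ and $t=1$, so their Hamiltonian vector fields are tangent to these two hypersurfaces. Their flow from $s=1$ to $s=s_0$ is therefore a symplectomorphism $\Theta$ of $W$ that preserves $\{0<t<1\}$.

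Near the graph of $L^s$ we have $\beta J_s=J_s$. So $\Theta$ maps the graph of $L$ onto the graph of $L^{s_0}$. Each graph separates $W$ into two components, and $\Theta$ is the identity for very negative $h$. Hence $\Theta$ maps the upper component to the upper component. Thus $\Theta\circ\Lambda$ embeds $V\times(0,1)\times(0,S)$ into

$$\{x\in M,\ 0<t<1,\ -\varepsilon<h<G(x)\}.$$

An open rectangle of area $S$ is symplectomorphic to $B(S)$. Composing with $(t,h)\mapsto w=\sqrt{(h+\varepsilon)/\pi}\,e^{2\pi it}$ gives the required embedding. ∎

## 5. Proof of Theorem C

We use Gromov's non-squeezing theorem and the following two results, stated after rescaling.

**Hind–Kerman** ([HK]; restated in [Hi, Theorem 1.3]). *Let $m\ge3$ and $0<b_1\le b_2<\infty$, with $b_1<2a'$. For $S$ sufficiently large, $B(a')\times B^{2m-2}(S)$ does not embed symplectically into $P(b_1,b_2)\times\mathbb R^{2m-4}$.*

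**Fukaya–Oh–Ohta–Ono** [FOOO, Theorem 1.3]. *Let $a'<c<2a'$ and $S>a'$. Every element of $\operatorname{Ham}(Z(c))$ that displaces the closure of $P(a',S,\dots,S)$ has Hofer norm at least $S$.*

**The case $c<2a$.** Choose $a'<a$ with $c<2a'$, and let $S>a'$. Lemma 2, applied in the second complex coordinate, gives $\varphi\in\operatorname{Ham}(Z(a))$ that displaces the closure of $P(a',S,\dots,S)$ and has $\|\varphi\|_{Z(a)}\le S+1$. Hence

$$S\le\|\varphi\|_{Z(c)}\le\|\varphi\|_{Z(a)}\le S+1.$$

Letting $S\to\infty$ shows that the supremum is infinite and that $\operatorname{Lip}^\infty=1$.

**Upper bounds for $c\ge2a$.** Theorem B(1) gives $|\varphi|_{Z(c)}\le2a$ and $\|\varphi\|_{Z(c)}\le4a$. In particular $\operatorname{Lip}^\infty=0$. For $c=\infty$, Theorem A with $g=0$ and $N\to\infty$ gives $|\varphi|_{\mathbb R^{2n}}\le a$.

**Lower bounds for $c\ge2a$.** Let $a'<a$ and $S\ge a'$. Choose an autonomous Hamiltonian $H\ge0$ on $Z(a)$ equal to $S$ on $V=B(a')\times B^{2n-2}(S)$.

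Suppose $|\varphi_H^1|_{Z(c)}<p$. Apply Proposition 5 with $M=Z(c)$ and $G\equiv p$. Since $V\times B(S)$ contains $B(a')\times B^{2n}(S)$, we obtain for every $\varepsilon>0$ a symplectic embedding

$$B(a')\times B^{2n}(S)\hookrightarrow B(p+\varepsilon)\times B(c)\times\mathbb R^{2n-2}. \tag{5}$$

Non-squeezing gives $p\ge a'$. Letting $a'\to a$ settles the case $c=\infty$.

Now let $c<\infty$ and fix $0<p<2a$. Choose $a'<a$ and $\varepsilon>0$ with $p+\varepsilon<2a'$. By Hind–Kerman with $m=n+1$, no embedding (5) exists for large $S$. So $|\varphi_H^1|_{Z(c)}\ge p$ for large $S$. Letting $p\to2a$ completes the proof. ∎

**Remark.** By Theorem B(1), the embedding (5) does exist for $c=2a$, every $p>2a$ and every $S$. So Theorem B and Proposition 5 recover Hind and Kerman's sharp form of Guth's polydisc embedding [Gu, HK].

## 6. Proof of Theorem D

In both parts the upper bound follows from Theorem A with $g=0$. We prove the lower bounds.

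### Part 1

We use two known tools.

**The action selector** ([V]; [HZ, Chapter 5], up to sign conventions). There is a function $\sigma:\operatorname{Ham}(\mathbb R^2)\to\mathbb R$ with the following properties.

* $\sigma(\varphi_H^1)$ is the action $\int_\gamma r\,d\vartheta+\int_0^1H_t(\gamma(t))\,dt$ of some $1$-periodic orbit $\gamma$ of $H$.
* $H\mapsto\sigma(\varphi_H^1)$ is continuous in the uniform norm.
* $\sigma(\varphi_H^1)\le\max H$.
* $\sigma(\varphi_H^1)>0$ if $H\ge0$ and $H\not\equiv0$.

For a radial Hamiltonian $u(r)$, the actions are the numbers $u(r)-ru'(r)$, where $r=0$ or $u'(r)\in\mathbb Z$.

**ECH capacities** [Hu]. The capacities $c_k$ are monotone under symplectic embeddings of four-manifolds. The ellipsoid $E(a',ka')\subset P(a',ka')$ has $c_k=ka'$. By [CCFHR, §1.4], for $0<\alpha<\mu$,

$$c_k\big(B^4(\mu)\cup(\mathbb C\times B(\alpha))\big)=\max\Big\{d\mu+\alpha\Big(k-\frac{d(d+1)}2\Big):d\in\mathbb Z_{\ge0},\ d(d+1)\le2k\Big\}. \tag{6}$$

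**The example.** Fix $0<a'<b<a$ and an integer $k\ge1$. Choose smooth functions $f,v:[0,\infty)\to[0,\infty)$ as follows.

* $f$ is supported in $(b,a)$, has maximum $b$, and has no critical values other than $0$ and $b$.
* $v$ is non-increasing, is supported in $[0,b)$, and equals $ka'$ on $[0,a']$.

Put $H_1=f(r)$, $H_2=v(r)$ and $\varphi=\varphi^1_{H_1-H_2}\in\operatorname{Ham}(B(a))$. The graph of $H_1-H_2$ is a ridge surrounding a deep well. The action selector will detect the ridge, as the radial computations in [HLS] suggest. The capacity $c_k$ will detect the well.

Suppose $\varphi$ is $(p,q)$-bounded in $\mathbb R^2$.

**Claim 1: $p\ge b$.** For $s\in[0,1]$ consider the actions of $H_1-sH_2$.

* At $r\le b$ they equal $-s(v-rv')\le0$.
* At $r>b$ with $f'=0$ they equal $0$ or $b$.
* At $r>b$ with $f'\ge1$ they are at most $b-r<0$.
* At $r>b$ with $f'\le-1$ they are at least $r>b$.

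So the continuous function $s\mapsto\sigma(\varphi^1_{H_1-sH_2})$ avoids the interval $(0,b)$. It is positive at $s=0$. Hence $b\le\sigma(\varphi)\le p$.

**Claim 2: $q\ge a'-2a\sqrt{2/k}$.** The supports of $H_1$ and $H_2$ are disjoint, so $\varphi_{H_2}^1=\varphi_{H_1}^1\circ\varphi^{-1}$. The map $\varphi^{-1}$ is $(q,p)$-bounded. By (3), $\varphi_{H_2}^1$ is therefore generated by a Hamiltonian $F$ with

$$F_t<H_1+q\le G:=q+\max(2a-r,0).$$

Apply Proposition 5 with $M=\mathbb R^2$, $H=H_2$, $V=B(a')$ and $S=ka'$. Writing $\alpha=q+\varepsilon$, we obtain a symplectic embedding

$$P(a',ka')\hookrightarrow B^4(2a+\alpha)\cup(\mathbb C\times B(\alpha)).$$

Every integer $d$ in (6) satisfies $d\le d(d+1)/2$ and $d\le\sqrt{2k}$. Monotonicity of $c_k$ thus gives

$$ka'\le k\alpha+2a\sqrt{2k}.$$

Letting $\varepsilon\to0$ proves the claim.

By Lemma 1 and the two claims,

$$\|\varphi\|_{\mathbb R^2}\ge b+a'-2a\sqrt{2/k}.$$

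The right side tends to $2a$ as $a',b\to a$ and $k\to\infty$. ∎

### Part 2

We use the obstruction in Hind and Opshtein's theorem on squeezing tori into polydiscs.

**Hind–Opshtein** [HO]. *Let $T\ge2a'$ and $b_1\le b_2$, with $b_1<2a'$ and $b_2<T$. No Hamiltonian diffeomorphism of $\mathbb R^4$ maps the torus $\partial B(a')\times\partial B(T)$ into $P(b_1,b_2)$.*

Fix $a'<a''<a$ and $\delta>0$, and put $S=Na+2\delta$. Choose an autonomous Hamiltonian $H:B(a)\to[0,S]$ equal to $S$ on $B(a'')$. Let $\varphi=\varphi_H^1$, so that $|\varphi|_{B(a)}\le S$.

Suppose that $|\varphi|_{B(Na)}<2a'$. Proposition 5 with constant $G$ then embeds $P(a'',S)$ symplectically into $P(b_1,Na)$ for some $b_1<2a'$. By the extension after restriction principle [EH], this embedding agrees on the closure of $P(a',Na+\delta)$ with a Hamiltonian diffeomorphism of $\mathbb R^4$. This contradicts Hind–Opshtein with $T=Na+\delta$ and $b_2=Na$.

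Therefore

$$|\varphi|_{B(Na)}-\frac{|\varphi|_{B(a)}}N\ge2a'-a-\frac{2\delta}N.$$

Let $a'\to a$ and $\delta\to0$. ∎
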